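\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks[3]

\title{Magnitude, Hausdorff measure, and rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The magnitude of a compact subset of Euclidean space is known to grow under dilation with an exponent equal to the Minkowski dimension. This paper passes from the exponent to the coefficient. For every compact set, Hausdorff measure bounds the coefficient from below, with the constant of flat space. The coefficient is found exactly for rectifiable sets whose Minkowski content and Hausdorff measure agree, and is shown to exist, up to a periodic oscillation, for self-similar sets with the open set condition. In every dimension $m\ge4$, magnitude detects both rectifiability and smoothness: equality in the lower bound forces the set to be rectifiable of class $C^\gamma$ for all $\gamma<(m-1)/2$. Neither the restriction on $m$ nor this exponent can be improved.
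\end{abstract}

\maketitle

\section{Introduction}

Leinster \cite{Leinster} defined the magnitude $\abs{A}$ of a metric space by analogy with the Euler characteristic of a category. A central problem since then has been to say what geometric information lies in the magnitude function $t\mapsto\abs{tA}$; see the survey \cite{LM}. For an arbitrary compact set $A\subseteq\R^n$, the basic answer is due to Meckes \cite{Meckes}. He identified magnitude with a Sobolev capacity and deduced that the exponent of growth of $\abs{tA}$ is the Minkowski dimension of $A$. (Pendyala \cite{Pendyala} has shown that this fails for general spaces of negative type.)

The next question is whether magnitude, which sees dimension, also sees measure in that dimension. Barcel\'o and Carbery \cite{BC} proved that it does for sets of positive volume. For smooth domains and smooth submanifolds there are complete asymptotic expansions, due to Gimperlein, Goffeng and Louca \cite{GG,GGL} and preceded by Willerton's work on spheres \cite{Willerton-homog}. Certain Cantor sets in the line have been treated by explicit formulas \cite{LW,MY}. As far as we know, the leading term has not been identified even for a general curve of finite length, and for fractals such as the Sierpinski gasket there has been only numerical evidence \cite{Willerton-heuristic}.

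Let $\omega_s=\pi^{s/2}/\Gamma(1+s/2)$, let $v_s=\Gamma(s+1)\omega_s$, and let $\Hm^s$ be Hausdorff measure, normalized by $\omega_s$ as usual. Our starting point is the inequality
\begin{equation}\label{E:intro}
\liminf_{t\to\infty}\frac{\abs{tA}}{t^s}\ge\frac{\Hm^s(A)}{v_s},
\end{equation}
which holds for every compact $A\subseteq\R^n$ and every $s>0$. Say that $A$ obeys the \dfn{volume law} in dimension $s$ if $t^{-s}\abs{tA}\to\Hm^s(A)/v_s$. The smooth theory suggests that every reasonable $m$-dimensional set should obey it. We will see that this is true for $m\le3$ and false for $m\ge4$.

The first main result, Theorem \ref{T:rectifiable}, concerns any $m$-rectifiable compact set whose Minkowski content is $\Hm^m(A)<\infty$, for instance any Lipschitz image of a compact subset of $\R^m$. It states that
\[
\lim_{t\to\infty}\frac{\abs{tA}}{t^m}=\frac1{v_m}\int_A\theta\,d\Hm^m,
\]
where $\theta\ge1$ is an explicit local invariant of $A$. If $m\le3$ then $\theta\equiv1$. In particular, magnitude recovers the length of every continuum and the area of every Lipschitz surface.

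The second main result, Theorem \ref{T:gap}, goes in the opposite direction and assumes no structure. If $s>3$, then the unrectifiable part of a set of finite measure contributes more than its share to \eqref{E:intro}, by a factor that depends only on $s$. So, in fact, does any part that is rectifiable but not smooth enough. Consequently, for $m\ge4$, equality in \eqref{E:intro} forces almost all of $A$ to lie on countably many submanifolds of class $C^\gamma$, for every $\gamma<(m-1)/2$. This is sharp in two ways. Submanifolds of class $C^\gamma$ with $\gamma>(m-1)/2$ obey the volume law, and so do some purely unrectifiable sets in each of the dimensions $1$, $2$ and $3$. As an example, we exhibit a $C^1$ hypersurface in $\R^5$ whose magnitude is asymptotically $9/8$ times what its volume predicts.

The reason is that a Sobolev function which is constant on a rough set must have vanishing derivatives there, even in directions normal to the set. First derivatives cost nothing, by symmetry. Second derivatives do have a cost, and they are defined on an $s$-dimensional set just when $s>3$. Conditions on higher derivatives were also behind the disproof in \cite{BC} of the convex magnitude conjecture of \cite{LW}, where they arise at the boundary of a ball.

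Section \ref{S:energy} recalls Meckes's variational formula and uses it to cut and paste. Section \ref{S:jets} studies derivatives of Sobolev functions along sets of finite Hausdorff measure. The lower bounds for arbitrary sets are proved in Section \ref{S:Hausdorff}, and the limit for rectifiable sets is computed in Section \ref{S:rectifiable}. Section \ref{S:volume-law} decides when the volume law holds and gives the examples. Section \ref{S:self-similar} finds the leading term for self-similar sets. An afterword treats maximum diversity, and answers for rectifiable sets a question of Leinster and Roff \cite{LR} about the uniform measure.

\section{Magnitude as a local energy}\label{S:energy}

The \dfn{magnitude} of a finite set $A\subseteq\R^n$ is the sum of the entries of the inverse of the matrix $(e^{-\norm{a-b}})_{a,b\in A}$. The magnitude of a bounded set is the supremum of the magnitudes of its finite subsets, and is the same as that of its closure.

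We write $U_\rho(A)$ for the closed $\rho$-neighborhood of $A$, and $N(A,\rho)$ for the least number of balls of radius $\rho$ that cover $A$. The $m$-dimensional \dfn{Minkowski content} of $A$ is
\[
\lim_{\rho\to0}\frac{\vol U_\rho(A)}{\omega_{n-m}\rho^{n-m}}
\]
if the limit exists. A set is \dfn{$m$-rectifiable of class $C^\gamma$} if $\Hm^m$-almost all of it is covered by countably many $m$-dimensional $C^\gamma$ submanifolds (compare \cite{AS}). Nonintegral $\gamma$ refers to local H\"older classes, and $\gamma=1$ is ordinary rectifiability.

Magnitude does not depend on the ambient space, so \emph{we assume from now on that $n$ is odd and exceeds the dimension $s$ or $m$ under discussion}. By Fubini's theorem, enlarging $n$ preserves the Minkowski content when it exists. It does not affect rectifiability of class $C^\gamma$ either: a submanifold of the larger space is tangent to the smaller space at almost every point of their intersection, and near such points it can be projected into the smaller space.

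Now $\sigma:=(n+1)/2$ is an integer. For $h$ in the Sobolev space $H^\sigma=H^\sigma(\R^n)$, whose elements are continuous, put
\[
e_t(h):=\frac1{n!\,\omega_n}\sum_{j=0}^\sigma\binom{\sigma}{j}t^{n-2j}\norm{\nabla^jh}^2,
\qquad \norm{h}_t^2:=\int_{\R^n}e_t(h).
\]
The following is a rescaled form of results of Meckes.

\begin{prop}[{\cite[Corollaries 5.2, 5.3 and 5.5]{Meckes}}]\label{T:Meckes}
The Hilbert space $(H^\sigma,\norm{\cdot}_t)$ has reproducing kernel $e^{-t\norm{x-y}}$. If $A\subseteq\R^n$ is compact, then
\[
\abs{tA}=\min\bigl\{\norm{h}_t^2 \bigm| h\in H^\sigma,\ h\equiv1\text{ on }A\bigr\},
\]
and $\abs{tA}$ is a continuous function of $t>0$.
\end{prop}

The minimizer is the \dfn{potential function} of $A$ at scale $t$. The dual norm of a measure $\nu$ is given by $\norm{\nu}_{t,*}^2=\iint e^{-t\norm{x-y}}\,d\nu(x)\,d\nu(y)$. Pairing a measure $\nu$ on $A$ with the potential function yields
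\begin{equation}\label{E:dual}
\abs{tA}\ge2\nu(A)-\norm{\nu}_{t,*}^2.
\end{equation}

\begin{lemma}\label{T:glue}
Let $R\ge1$, and let $\varphi_i\ge0$ be finitely many smooth functions with $\sum\varphi_i\le1$. Suppose that $\norm{\nabla^j\varphi_i}\le C_0(t/R)^j$ for $1\le j\le\sigma$, and that no point lies in more than $C_0$ of their supports. Then for $h_i\in H^\sigma_\loc$,
\[
e_t\Bigl(\sum_i\varphi_ih_i\Bigr)\le\sum_i\Bigl(\varphi_i+\frac CR\mathbf 1_{\supp\varphi_i}\Bigr)e_t(h_i),
\]
where $C$ depends only on $n$ and $C_0$.
\end{lemma}

\begin{proof}
At each point $e_t^{1/2}$ is a seminorm. Leibniz's rule therefore gives the stated inequality with $e_t^{1/2}$ in place of $e_t$. The weights on the right sum to at most $1+C/R$, so the Cauchy--Schwarz inequality gives the result, with a larger $C$.
\end{proof}

\begin{cor}\label{T:cut}
There is a constant $C=C(n)$ such that for all bounded sets, all $t>0$ and all $R\ge1$:
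\begin{enumerate}
\item $\abs{tB}\le Ct^n\vol U_{1/t}(B)$;
\item $\abs{t(A\cup B)}^{1/2}\le(1+C/R)\abs{tA}^{1/2}+C\bigl(t^n\vol U_{R/t}(B)\bigr)^{1/2}$;
\item if $A_1,\dots,A_l$ are at mutual distances at least $R/t$, then $\abs{t\bigcup A_i}$ and $\sum\abs{tA_i}$ differ by a factor of at most $1+C/R$.
\end{enumerate}
\end{cor}

\begin{proof}
Mollifying an indicator function gives a smooth function $\chi_B$ with values in $[0,1]$, equal to $1$ on $B$, supported in $U_{R/3t}(B)$, and with $\norm{\nabla^j\chi_B}\le C(t/R)^j$. Thus $\norm{\chi_B}_t^2\le Ct^n\vol U_{R/t}(B)$, which for $R=1$ proves (1). For (2), use $(1-\chi_B)h+\chi_B$, where $h$ is the potential function of $A$. For (3), the $\chi_{A_i}$ have disjoint supports. Apply Lemma \ref{T:glue} to $\sum\chi_{A_i}h_i$, where $h_i$ is the potential function of $A_i$, and to each $\chi_{A_i}h$, where $h$ is that of the union.
\end{proof}

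We will also use the fact that $\vol U_\rho(B)$ is comparable to $\rho^nN(B,\rho)$, and hence that $\vol U_{\lambda\rho}(B)\le C\lambda^n\vol U_\rho(B)$ for $\lambda\ge1$.

\section{Derivatives along a set}\label{S:jets}

Fix $0<s<n$, and let $k$ be the largest integer less than $(s+1)/2$. In this section and the next, ``almost every'' refers to $\Hm^s$. The first lemma is of a classical kind, going back to Calder\'on and Zygmund \cite{CZ}.

\begin{lemma}\label{T:Taylor}
Let $u\in H^\sigma_\loc$ and $k<\beta<(s+1)/2$.
\begin{enumerate}
\item For almost every $x$ there is a polynomial $j_xu$ of degree at most $k$ such that
\[
\norm{u(x+r\,\cdot)-(j_xu)(r\,\cdot)}_{H^\sigma(B(0,1))}=o(r^\beta)\qquad(r\to0).
\]
\item A Borel set of finite $\Hm^s$ measure is, up to a null set, a countable union of compact sets on each of which $j_xu$ is the Taylor polynomial of a single $C^\beta$ function.
\end{enumerate}
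\end{lemma}

\begin{proof}
Put $a=(s+1)/2$. For almost every $x$ we have $\int_{B(x,r)}\norm{\nabla^\sigma u}^2=O(r^s)$ \cite[Theorem 6.9]{Mattila}. Since $2\sigma-n=1$, Poincar\'e's inequality provides polynomials $p_r$ of degree less than $\sigma$ with
\[
\norm{u(x+r\,\cdot)-p_r(r\,\cdot)}_{H^\sigma(B(0,1))}=O(r^a).
\]
The coefficients of degree $j$ of $p_r-p_{r/2}$ are therefore $O(r^{a-j})$. Sum over dyadic scales. For $j\le k$ the coefficients of $p_r$ converge, with error $O(r^{a-j})$, and for $j>k$ they are $O(r^{a-j}\log(1/r))$. This proves (1).

By Sobolev embedding, (1) gives $\abs{u(z)-j_xu(z-x)}\le M\norm{z-x}^\beta$ for $\norm{z-x}\le1/M$, where $M$ depends on $x$. Divide the set into compact pieces of small diameter on which one $M$ serves. For $x,y$ in one piece, the polynomials $j_xu(\cdot-x)$ and $j_yu(\cdot-y)$ differ by $O(\norm{x-y}^\beta)$ on $B(x,\norm{x-y})$. Their derivatives of order $j$ then differ there by $O(\norm{x-y}^{\beta-j})$, and Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein} applies.
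\end{proof}

For $\abs{\alpha}\le k$ we write $\partial^\alpha u(x)$ for the corresponding derivative of $j_xu$ at $0$. By (1), it is the limit of the derivatives at $x$ of the mollifications of $u$.

Write $\mu_K$ for the restriction of $\Hm^s$ to $K$. Call a compact set $K$ \dfn{tame} if $\mu_K(B(x,r))\le Mr^s$ for some $M$ and all $x$ and $r$. If $\Hm^s(E)<\infty$, then
\begin{equation}\label{E:density}
\limsup_{r\to0}\frac{\mu_E(B(x,r))}{\omega_sr^s}\le1\qquad\text{for almost every }x\in E
\end{equation}
\cite[Theorem 6.2]{Mattila}. Hence $E$ has tame subsets of nearly full measure. If $K$ is tame and $\kappa\ge0$ is nonincreasing, then the layer cake formula and \eqref{E:density} give
\begin{equation}\label{E:layer}
\limsup_{t\to\infty}t^s\int\kappa(t\norm{x-y})\,d\mu_K(y)\le s\omega_s\int_0^\infty\kappa(r)r^{s-1}\,dr
\end{equation}
for almost every $x\in K$. For $\kappa(r)=e^{-r}$ the right hand side is $v_s$.

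Let $I(A)$ be the space of functions in $H^\sigma_\loc$ that vanish on $A$. Put $F(z)=e^{-\norm{z}}$. For a constant coefficient operator $P=\sum c_\alpha\partial^\alpha$, put $P^*=\sum c_\alpha(-\partial)^\alpha$, so that $P1=c_0$. The next lemma extends \eqref{E:dual} from measures to their derivatives.

\begin{lemma}\label{T:test}
Let $A$ be compact and let $K\subseteq A$ be tame. For $x\in K$ and $t\ge1$, let $P_{x,t}=\sum_{\abs{\alpha}\le k}c_\alpha(x,t)\partial^\alpha$ have uniformly bounded coefficients, Borel in $x$. Suppose that $P_{x,t}\to P_x$ as $t\to\infty$, where $P_x$ is continuous in $x$. Suppose also that for each $t$ and each $u\in I(A)$,
\begin{equation}\label{E:annihilate}
\sum_\alpha c_\alpha(x,t)t^{-\abs{\alpha}}\partial^\alpha u(x)=0\qquad\text{for almost every }x\in K.
\end{equation}
Then
\[
\liminf_{t\to\infty}\frac{\abs{tA}}{t^s}\ge\int\Bigl(2P_x1-\limsup_{t\to\infty}t^s\int(P_xP_x^*F)(t(x-y))\,d\mu_K(y)\Bigr)d\mu_K(x).
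\]
\end{lemma}

\begin{proof}
Put $a=\max\{2k-1,0\}<s$ and $\Phi(r)=(1+r^{-a})e^{-r}$. The derivatives of $F$ of order at most $2k$ are bounded by $C\Phi(\norm{z})$. Since $a<n$, they are also its distributional derivatives, and their mollifications obey the same bound. Since $K$ is tame,
\begin{equation}\label{E:Schur}
t^s\int\Phi(t\norm{x-y})\,d\mu_K(y)\le C
\end{equation}
for all $x$ and $t$.

For $h\in H^\sigma$ let $w(h)=\int\sum_\alpha c_\alpha(x,t)t^{-\abs{\alpha}}\partial^\alpha h(x)\,d\mu_K(x)$. We claim that
\begin{equation}\label{E:trace}
w(h)^2\le\norm{h}_t^2\,Q_t,\qquad Q_t:=\iint(P_{x,t}P_{y,t}^*F)(t(x-y))\,d\mu_K(x)\,d\mu_K(y).
\end{equation}
If $h_\eps$ is a mollification of $h$, then $w(h_\eps)$ is the integral of $h$ against a test function. The squared dual norm of that test function is $Q_t$ with $F$ mollified twice, and it tends to $Q_t$ by dominated convergence. The same computation with arbitrary coefficients in $L^2(\mu_K)$, together with \eqref{E:Schur} and Schur's test, shows that the functions $\partial^\alpha h_\eps$ are bounded in $L^2(\mu_K)$. They converge almost everywhere, so $w(h_\eps)\to w(h)$. This proves \eqref{E:trace}.

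Now let $h$ be the potential function of $A$ at scale $t$. Then $1-h\in I(A)$, so $w(h)=\int c_0(x,t)\,d\mu_K$ by \eqref{E:annihilate}. From \eqref{E:trace},
\[
t^{-s}\abs{tA}\ge2\int c_0(x,t)\,d\mu_K(x)-t^sQ_t.
\]
By \eqref{E:Schur} and dominated convergence, replacing $P_{x,t}$ and $P_{y,t}$ by $P_x$ and $P_y$ changes $t^sQ_t$ by $o(1)$. Pairs of points at distance more than any fixed $\rho>0$ contribute $o(1)$, so by uniform continuity we may also replace $P_y$ by $P_x$. The inner integral is bounded, and Fatou's lemma completes the proof.
\end{proof}

\section{Hausdorff measure}\label{S:Hausdorff}

\begin{thm}\label{T:lower}
Inequality \eqref{E:intro} holds for every compact $A\subseteq\R^n$ and every $s>0$. If $0<\Hm^s(A)<\infty$ and equality holds, then $s$ is an integer.
\end{thm}

\begin{proof}
Even when $\Hm^s(A)$ is infinite, it is the supremum of the measures of compact subsets of finite measure \cite[Theorem 8.13]{Mattila}, and so of tame subsets $K$. Apply \eqref{E:dual} to $\nu=t^s\mu_K/v_s$ and use \eqref{E:layer} to obtain \eqref{E:intro}.

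Suppose equality holds. Choose compact sets $K_j\subseteq A$ with $\Hm^s(A\setminus K_j)\to0$, and radii $r_j$ such that $\mu_j:=\mu_{K_j}$ satisfies $\mu_j(B(x,r))\le(1+1/j)\omega_sr^s$ for $x\in K_j$ and $r\le r_j$. Choose $t_j\to\infty$ realizing the lower limit, so rapidly that $t_j^se^{-t_jr_j}\to0$. Then
\[
f_j(x):=t_j^s\int e^{-t_j\norm{x-y}}\,d\mu_j(y)\le v_s+o(1)
\]
uniformly on $K_j$. On the other hand, \eqref{E:dual} gives $\int f_j\,d\mu_j\ge v_s\Hm^s(A)-o(1)$. Hence $\int\abs{f_j-v_s}\,d\mu_j\to0$. By Fubini's theorem there are points $x_j\in K_j$ with
\[
\abs{f_j(x_j)-v_s}+t_j^s\int e^{-t_j\norm{x_j-y}}\abs{f_j(y)-v_s}\,d\mu_j(y)\to0.
\]
Let $\nu$ be a weak limit point of the images of $t_j^s\mu_j$ under $y\mapsto t_j(y-x_j)$. Then $\nu(B(x,r))\le\omega_sr^s$ for $x\in\supp\nu$. The rescaled functions $f_j$ converge locally uniformly to $F*\nu$, which thus equals $v_s$ at the origin and $\nu$-almost everywhere. So $\nu\ne0$, and $\nu(B(x,r))=\omega_sr^s$ for $\nu$-almost every $x$ and all $r$. Marstrand's theorem \cite[Theorem 14.10]{Mattila} says that this is possible only for integers $s$.
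\end{proof}

That proof used only positive measures. To go further we need operators satisfying \eqref{E:annihilate}, and rough sets supply them. For a subspace $V\subseteq\R^n$, let $\Delta_V$ denote the Laplacian in the directions of $V$.

\begin{lemma}\label{T:structure}
Let $s>3$ and $1\le\gamma<(s-1)/2$. Let $E\subseteq A$ be a Borel set of finite $\Hm^s$ measure that meets every $C^\gamma$ submanifold of dimension at most $s$ in a null set. Then, up to a null set, $E$ is a countable disjoint union of compact sets $K$ with the following property. There are a $C^1$ submanifold $\Sigma\supseteq K$ of dimension $d>s$ and a Borel vector field $b$ on $K$ such that for every $u\in I(A)$,
\[
\Delta_{T_x\Sigma}u(x)=b(x)\cdot\nabla u(x)\qquad\text{for almost every }x\in K.
\]
\end{lemma}

\begin{proof}
Here $k\ge2$. Increasing $\gamma$ weakens the hypothesis, so we may assume that $\gamma+1>k$. By exhaustion it suffices to find one such $K$ of positive measure in any Borel set $E_0\subseteq E$ of positive measure.

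Among the $C^{\gamma+1}$ submanifolds that meet $E_0$ in positive measure, which include $\R^n$, choose $\Sigma'$ of least dimension. Among the $C^\gamma$ submanifolds that meet $E_0\cap\Sigma'$ in positive measure, choose $\Sigma$ of least dimension $d$. Then $d>s$ by hypothesis. Let $K\subseteq E_0\cap\Sigma'\cap\Sigma$ be a compact set of positive measure, so small that near $K$ the manifold $\Sigma'$ has $C^{\gamma+1}$ defining functions and its tangent spaces are spanned by $C^\gamma$ vector fields $X_i$.

Suppose a function $f$ vanishes on a Borel set $K'\subseteq K$. The implicit function theorem and the minimality of the two dimensions show that:
\begin{enumerate}
\item[(a)] if $f\in C^{\gamma+1}$, then $\nabla f(x)\perp T_x\Sigma'$ for almost every $x\in K'$;
\item[(b)] if $f\in C^\gamma$, then $\nabla f(x)\perp T_x\Sigma$ for almost every $x\in K'$.
\end{enumerate}
Applied to the defining functions of $\Sigma'$, (b) shows that $T_x\Sigma\subseteq T_x\Sigma'$ almost everywhere on $K$.

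Now let $u\in I(A)$. By Lemma \ref{T:Taylor}(2), we may argue as if $u$ were a $C^{\gamma+1}$ function vanishing on $K'$. By (a), the $C^\gamma$ functions $X_i\cdot\nabla u$ vanish almost everywhere on $K'$. By (b), it follows that at almost every $x\in K'$,
\[
\nabla^2u(e,X_i)=-\partial_eX_i\cdot\nabla u\qquad\text{for all }e\in T_x\Sigma.
\]
Express the vectors of an orthonormal basis of $T_x\Sigma$ in terms of the $X_i$, and sum. The resulting field $b$ does not depend on $u$.
\end{proof}

\begin{thm}\label{T:gap}
For each $s>3$ there is a constant $\tau_s>0$, depending only on $s$, with the following property. Let $A\subseteq\R^n$ be compact with $\Hm^s(A)<\infty$, and let $1\le\gamma<(s-1)/2$. If a Borel set $E\subseteq A$ meets every $C^\gamma$ submanifold of dimension at most $s$ in an $\Hm^s$-null set, then
\[
\liminf_{t\to\infty}\frac{\abs{tA}}{t^s}\ge\frac{\Hm^s(A)+\tau_s\Hm^s(E)}{v_s}.
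\]
\end{thm}

\begin{proof}
Choose disjoint tame sets $K_0\subseteq A\setminus E$ and $K_1,\dots,K_l\subseteq E$ whose union $K$ has nearly full measure in $A$. We may arrange that $K_1,\dots,K_l$ are as in Lemma \ref{T:structure}, with $b$ bounded. Fix $0<q\le1/4$. On $K_0$ put $P_{x,t}=1/v_s$. On each of the other sets put $V=T_x\Sigma$ and
\[
P_{x,t}=\frac1{v_s}\Bigl(1+\frac q{d-1}\bigl(\Delta_V-t^{-1}b(x)\cdot\nabla-1\bigr)\Bigr).
\]
The hypotheses of Lemma \ref{T:test} hold, and the term containing $b$ disappears in the limit $P_x$. By \eqref{E:layer}, the integrand in that lemma is at least $1/v_s$ almost everywhere on $K_0$. We estimate it at $x\in K_i$, $i\ge1$.

For functions of the radius $r$ in $\R^d$,
\[
(\Delta-1)e^{-r}=-(d-1)\frac{e^{-r}}r,\qquad(\Delta-1)\frac{e^{-r}}r=-(d-3)e^{-r}(r^{-2}+r^{-3}).
\]
So for $z\in V$ we have $v_s^2P_xP_x^*F(z)=\kappa(\norm{z})$, where
\[
\kappa(r)=e^{-r}\Bigl(1-\frac{2q}r+q^2\,\frac{d-3}{d-1}\,(r^{-2}+r^{-3})\Bigr).
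\]
For general $z$, the function $P_xP_x^*F$ has the form $e^{-r}\sum_{j=0}^3r^{-j}a_j(z/r)$, with $r=\norm{z}$ and $a_j$ smooth. The angle between $y-x$ and $V$ tends to $0$ as $y\to x$ in $K$. Since $s>3$ and $K$ is tame, we may therefore replace $v_s^2P_xP_x^*F$ by $\kappa$ in Lemma \ref{T:test}.

Next, $\kappa$ is bounded above by
\[
\tilde\kappa(r)=e^{-r}\Bigl(1-\frac{2q}{\max\{r,2\sqrt q\}}+q^2(r^{-2}+r^{-3})\Bigr).
\]
This function is nonnegative and nonincreasing, because $2q/r+2q/r^2\le1$ for $r\ge2\sqrt q$. Using $s>3$ again,
\[
s\omega_s\int_0^\infty\tilde\kappa(r)r^{s-1}\,dr\le v_s\Bigl(1-\frac{2q}{s-1}+C_sq^2\Bigr).
\]
Finally, $P_x1=v_s^{-1}(1-q/(d-1))$ and $d-1\ge\lfloor s\rfloor$. By \eqref{E:layer}, the integrand is almost everywhere at least
\[
\frac1{v_s}\Bigl(1+2q\Bigl(\frac1{s-1}-\frac1{\lfloor s\rfloor}\Bigr)-C_sq^2\Bigr).
\]
Since $\lfloor s\rfloor>s-1$, a small $q$ depending only on $s$ makes this at least $(1+\tau_s)/v_s$ with $\tau_s>0$.
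\end{proof}

\begin{cor}\label{T:rigidity}
Let $m\ge4$ be an integer, and let $A\subseteq\R^n$ be compact with $\Hm^m(A)<\infty$. If $\liminf t^{-m}\abs{tA}=\Hm^m(A)/v_m$, then $A$ is $m$-rectifiable of class $C^\gamma$ for every $\gamma\in[1,(m-1)/2)$.
\end{cor}

\begin{proof}
Remove from $A$ a countable union of $m$-dimensional $C^\gamma$ submanifolds covering as much of its measure as possible. What remains is a set $E$ as in Theorem \ref{T:gap}, so it is null.
\end{proof}

The corollary recalls the theorem of Besicovitch, Marstrand and Mattila that sets of density one are rectifiable \cite[Chapter 17]{Mattila}. That theorem requires a limit over all scales at almost every point, and yields $C^1$ manifolds. Here the hypothesis concerns one global quantity along one sequence of scales.

\section{Rectifiable sets}\label{S:rectifiable}

Let $s=m$ be an integer, so that $k=\lfloor m/2\rfloor$. Let $A$ be compact and $m$-rectifiable with $\Hm^m(A)<\infty$. At almost every $x\in A$ there is an approximate tangent space $T_x$; put $Y_x=T_x^\perp$.

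We first record which Taylor polynomials are available to functions vanishing on $A$. Bundles of this sort originate with Glaeser \cite{Glaeser}, and a measurable version of first order was introduced by Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}. For a countable set $D\subseteq I(A)$, let $L_x$ be the span of $\{j_xu\mid u\in D\}$. Choose $D$ to maximize $\int_A\dim L_x\,d\Hm^m$. Then every $u\in I(A)$ satisfies $j_xu\in L_x$ almost everywhere on $A$, so $L_x$ is independent of this choice up to null sets. Since $H^\sigma_\loc$ is an algebra, we may take $D$ closed under products.

The \dfn{initial form} of a nonzero polynomial is its nonzero homogeneous part of lowest degree. Let $L_x^\infty$ be the span of the initial forms of the elements of $L_x$. A basis of $L_x$ adapted to the order of vanishing shows that the spaces
\[
L_x^t:=\{p(\cdot/t)\mid p\in L_x\}
\]
converge to $L_x^\infty$ as $t\to\infty$. Let $J_x$ consist of the polynomials in $L_x^\infty$ that depend only on the component $y\in Y_x$. It is a graded space with no constant part, and it depends measurably on $x$.

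For a subspace $Y$ of dimension $n-m$ and $g\in H^\sigma(Y)$, put $\mathcal E(g)=\int_Ye_1(g)$. Such a function $g$ is of class $C^k$, because $\sigma-(n-m)/2=(m+1)/2>k$. Write $j_0g$ for its Taylor polynomial of order $k$ at $0$.

\begin{defn}\label{D:theta}
The \dfn{magnitude density} of $A$ at $x$ is
\[
\theta(x):=v_m\min\bigl\{\mathcal E(g)\bigm| g\in H^\sigma(Y_x),\ 1-j_0g\in J_x\bigr\}.
\]
\end{defn}

It is bounded above by the value obtained when $J_x=0$. Taking Fourier transforms shows that the reproducing kernel of $\mathcal E$ is $G(y-y')$, where
\[
G(y):=\int_{T_x}F(z+y)\,dz,\qquad G(0)=v_m.
\]
Identify an operator $P$ of order at most $k$ with the functional $p\mapsto(Pp)(0)$. Hilbert space duality then gives
\begin{equation}\label{E:theta-dual}
\theta(x)=v_m\max_P\bigl(2P1-(PP^*G)(0)\bigr),
\end{equation}
where $P$ ranges over the operators on $Y_x$ that annihilate $J_x$.

\begin{prop}\label{T:theta}
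Almost everywhere, $\theta\ge1$. If $m\le3$ then $\theta=1$. If $m\ge4$, then $\theta(x)=1$ if and only if $\norm{y}^2\in J_x$.
\end{prop}

\begin{proof}
Under the single constraint $g(0)=1$, the unique minimizer of $\mathcal E$ is $G/v_m$, and the minimum is $1/v_m$. So $\theta(x)\ge1$, with equality if and only if $1-j_0G/v_m\in J_x$. Since $G$ is radial, this is a polynomial in $\norm{y}^2$ without constant term, and it vanishes if $k\le1$. If $k\ge2$, then the coefficient of $\norm{y}^2$ is nonzero, because $G$ has a positive Fourier transform. As $J_x$ is graded, equality then requires $\norm{y}^2\in J_x$. Conversely, if $\norm{y}^2\in J_x$, then its powers of degree at most $k$ lie in $J_x$ too, since $D$ is closed under products.
\end{proof}

Two lemmas are needed for the upper bound.

\begin{lemma}\label{T:flatten}
For each $\eta>0$ there are $\delta\in(0,1)$ and $S\ge1$ with the following property. For every $g\in H^\sigma(Y)$ there is a smooth function $\tilde g$ supported in $\{\norm{y}\le S\}$, equal to $j_0g$ on $\{\norm{y}\le\delta\}$, and satisfying $\mathcal E(\tilde g)\le(1+\eta)\mathcal E(g)$.
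\end{lemma}

\begin{proof}
A distribution in $H^{-\sigma}(Y)$ supported at $0$ has order at most $k$, as its Fourier transform shows. By the Hahn--Banach theorem, $C_c^\infty(Y\setminus\{0\})$ is therefore dense among the functions with $j_0g=0$. So each $g$ can be approximated by test functions equal to $j_0g$ near $0$. The function of least energy with a given Taylor polynomial $p$ depends linearly on $p$, and its energy is a positive definite quadratic form in $p$. It thus suffices to approximate these minimizers for $p$ in a basis, and to extend linearly.
\end{proof}

A \dfn{core} of $A$ is a subset that is a finite disjoint union of compact subsets of $m$-dimensional $C^1$ submanifolds. Cores are tame, and there are cores of nearly full measure. A core $K$ has Minkowski content $\Hm^m(K)$, as does any Lipschitz image of a compact subset of $\R^m$ \cite[3.2.39]{Federer}.

\begin{lemma}\label{T:remainder}
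Suppose that $A$ has Minkowski content $\Hm^m(A)$. Let $K$ be a core, let $0<\delta<1\le R$, and put $B_t=A\setminus U_{\delta/t}(K)$. Then
\[
\limsup_{t\to\infty}t^{n-m}\vol U_{R/t}(B_t)\le CR^n\delta^{-m}\Hm^m(A\setminus K).
\]
\end{lemma}

\begin{proof}
With $\rho=\delta/3t$, the sets $U_\rho(B_t)$ and $U_\rho(K)$ are disjoint subsets of $U_\rho(A)$. Subtract the Minkowski contents, and then enlarge the radius from $\rho$ to $R/t$.
\end{proof}

\begin{thm}\label{T:rectifiable}
Let $A\subseteq\R^n$ be compact and $m$-rectifiable, with Minkowski content $\Hm^m(A)<\infty$. Then
\[
\lim_{t\to\infty}\frac{\abs{tA}}{t^m}=\frac1{v_m}\int_A\theta\,d\Hm^m.
\]
\end{thm}

\begin{proof}
We prove first the lower bound. Let $P$ attain the maximum in \eqref{E:theta-dual}. As a functional on polynomials in $y$, it vanishes on their intersection with $L_x^\infty$. It therefore extends to a functional $P_x$, on all polynomials of degree at most $k$, that vanishes on $L_x^\infty$. Taking the extension of least norm makes $P_x$ measurable in $x$. Every term of the operator $P_x-P$ contains a derivative along $T_x$.

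For $\abs{\alpha}\le2k$, the function $y\mapsto\int_{T_x}\partial^\alpha F(z+y)\,dz$ is continuous, by dominated convergence. For $y\ne0$ it vanishes if $\partial^\alpha$ contains a derivative along $T_x$, and otherwise it equals $\partial^\alpha G(y)$. Hence
\begin{equation}\label{E:plane}
2P_x1-\int_{T_x}P_xP_x^*F=2P1-(PP^*G)(0)=\frac{\theta(x)}{v_m}.
\end{equation}

By Lusin's theorem, choose a core $K$ of nearly full measure on which $P_x$ is continuous. Let $P_{x,t}$ be the orthogonal projection of $P_x$ onto the annihilator of $L_x^t$. Then $P_{x,t}\to P_x$, and \eqref{E:annihilate} holds. At almost every $x\in K$, the blow-ups of $\mu_K$ converge weakly to $\Hm^m$ on $T_x$. Tameness controls the contributions near $0$ and near infinity, so the inner integral in Lemma \ref{T:test} tends to $\int_{T_x}P_xP_x^*F$. By \eqref{E:plane}, $\liminf t^{-m}\abs{tA}\ge v_m^{-1}\int_K\theta\,d\Hm^m$. Now let $K$ exhaust $A$.

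We turn to the upper bound, which it suffices to prove along an arbitrary sequence $t\to\infty$. By Corollary \ref{T:cut}(1) we may assume $\Hm^m(A)>0$. Fix $\eta\in(0,1)$, take $\delta$ and $S$ from Lemma \ref{T:flatten}, and fix $R\ge S$ and $\eps>0$. Applying that lemma to the minimizer in Definition \ref{D:theta}, we obtain $p_x\in J_x$ and a function $g_x$ supported in $\{\norm{y}\le S\}$ such that
\[
g_x=1-p_x\ \text{ on }\{\norm{y}\le\delta\},\qquad\mathcal E(g_x)\le(1+\eta)\theta(x)/v_m.
\]
Regard $p_x$ and $g_x$ as functions on $\R^n$ that are constant along $T_x$.

Each nonzero homogeneous part of $p_x$, say of degree $j$, is the initial form of $j_xu_j$ for some $u_j$ in the span of $D$. By Lemma \ref{T:Taylor}, the functions $u_{x,t}=\sum_jt^ju_j\in I(A)$ satisfy
\begin{equation}\label{E:blowup}
\norm{u_{x,t}(x+\cdot/t)-p_x}_{H^\sigma(B(0,3R))}\to0.
\end{equation}
The infimum of this norm over the span of $D$ is measurable in $x$. By the theorems of Egorov and Lusin, there is thus a core $K$ with $\Hm^m(A\setminus K)<\eps$ on which the $u_{x,t}$ can be chosen to make \eqref{E:blowup} uniform. We may also require that on $K$ the function $\theta$ is continuous and $T_x$ is the tangent space of the relevant $C^1$ manifold.

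Put $r=R/t$, and let $\{x_i\}$ be a maximal $r$-separated subset of $K$. For large $t$ it has at most $Cr^{-m}\Hm^m(A)$ points. Choose $\varphi_i$ as in Lemma \ref{T:glue}, supported in $B(x_i,3r)$, with $\sum\varphi_i=1$ on $U_r(K)$. Define
\[
h_i(z)=(g_{x_i}+p_{x_i})(t(z-x_i))-u_{x_i,t}(z),\qquad h=\sum_i\varphi_ih_i.
\]
Within distance $\delta/t$ of the plane $x_i+T_{x_i}$ we have $h_i=1-u_{x_i,t}$, which equals $1$ on $A$. The set $K\cap B(x_i,4r)$ lies within $o(r)$ of that plane, uniformly in $i$. So for large $t$, we have $h\equiv1$ on $A_t:=A\cap U_{\delta/2t}(K)$.

We estimate $\norm{h}_t^2$ by Lemma \ref{T:glue}. By \eqref{E:blowup}, replacing $h_i$ with $g_{x_i}(t(\cdot-x_i))$ changes the $i$th integral by $o(1)$. The latter function is supported within $S/t$ of the plane, and over that distance $\varphi_i$ varies by at most $CS/R$. Thus
\[
\norm{h}_t^2\le\sum_i\Bigl(t^m\mathcal E(g_{x_i})\int_{x_i+T_{x_i}}\varphi_i\,d\Hm^m+CSR^{m-1}+o(1)\Bigr).
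\]
Each integral over a plane differs by $o(r^m)$ from the integral over the $C^1$ manifold through $x_i$. Since $\sum\varphi_i\le1$, the supports shrink to $K$, and $\theta$ is continuous on $K$, we obtain
\[
\limsup_{t\to\infty}\frac{\abs{tA_t}}{t^m}\le\frac{1+\eta}{v_m}\int_A\theta\,d\Hm^m+\frac{CS}R\Hm^m(A)=:\Lambda.
\]
Corollary \ref{T:cut}(2) and Lemma \ref{T:remainder} now give
\[
\limsup_{t\to\infty}\bigl(t^{-m}\abs{tA}\bigr)^{1/2}\le(1+C/R)\Lambda^{1/2}+C(R^n\delta^{-m}\eps)^{1/2}.
\]
Let $\eps\to0$, then $R\to\infty$, and then $\eta\to0$.
\end{proof}

The closest analogue we know is the asymptotic formula for minimal Riesz energy on rectifiable sets, due to Borodachov, Hardin and Saff \cite{BHS}. In that problem only Hausdorff measure appears in the limit, and nothing corresponds to $\theta$.

\section{The volume law}\label{S:volume-law}

The hypothesis on Minkowski content in Theorem \ref{T:rectifiable} is necessary for the volume law.

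\begin{prop}\label{T:Minkowski}
If $A$ is compact and $m$-rectifiable, $\Hm^m(A)<\infty$, and $A$ obeys the volume law, then $A$ has Minkowski content $\Hm^m(A)$.
\end{prop}

\begin{proof}
Cores show that the lower Minkowski content is at least $\Hm^m(A)$. If the conclusion fails, there are $\eta>0$ and a sequence $\rho\to0$ along which
\[
\vol U_\rho(A)\ge(1+\eta)^n(\Hm^m(A)+\eta)\,\omega_{n-m}\rho^{n-m}.
\]
For any core $K$, the set $U_\rho(A)\setminus U_{(1+\eta)\rho}(K)$ then eventually has volume at least $\frac\eta2\omega_{n-m}\rho^{n-m}$. It lies within $\rho$ of $A\setminus U_{\eta\rho}(K)$. That set therefore contains an $\eta\rho$-separated set $X$ with $\#X\ge c\rho^{-m}$, where $c>0$ is independent of $K$.

Put $t=R/(\eta\rho)$ and apply \eqref{E:dual} to $\nu=t^m\mu_K/v_m+\sum_{x\in X}\delta_x$. The interaction of a point of $X$ with all the rest of $\nu$ is at most $Ce^{-R/2}+o(1)$, where $C=C(n)$. For a large fixed $R$ we obtain
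\[
\abs{tA}\ge t^m\frac{\Hm^m(K)-o(1)}{v_m}+\frac{\#X}2
\ge t^m\Bigl(\frac{\Hm^m(K)}{v_m}+\frac c2\Bigl(\frac\eta R\Bigr)^m-o(1)\Bigr).
\]
For $K$ of nearly full measure this contradicts the volume law.
\end{proof}

Combining this with Theorems \ref{T:lower} and \ref{T:rectifiable}, Corollary \ref{T:rigidity} and Proposition \ref{T:theta} gives the following characterization.

\begin{thm}\label{T:characterization}
Let $A\subseteq\R^n$ be compact with $0<\Hm^s(A)<\infty$.
\begin{enumerate}
\item If $s>3$, then $A$ obeys the volume law if and only if $s$ is an integer $m$, the set $A$ is $m$-rectifiable with Minkowski content $\Hm^m(A)$, and $\norm{y}^2\in J_x$ for almost every $x\in A$.
\item If $s=m\in\{1,2,3\}$ and $A$ is $m$-rectifiable, then $A$ obeys the volume law if and only if it has Minkowski content $\Hm^m(A)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{T:curves}
For $m\le3$, every Lipschitz image of a compact subset of $\R^m$ obeys the volume law in dimension $m$. For every compact connected set $A\subseteq\R^n$,
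\[
\lim_{t\to\infty}\frac{\abs{tA}}t=\frac{\Hm^1(A)}2\in[0,\infty].
\]
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{T:rectifiable} and Proposition \ref{T:theta}. A continuum of finite length is a Lipschitz image of an interval, and Theorem \ref{T:lower} covers the case of infinite length.
\end{proof}

The next two results locate the critical smoothness at $(m-1)/2$. The first applies, for example, to compact $C^\gamma$ submanifolds with boundary and to polyhedra.

\begin{cor}\label{T:smooth}
Let $m\ge4$ and $\gamma>(m-1)/2$. Let $A$ be compact with Minkowski content $\Hm^m(A)<\infty$. Suppose that almost every point of $A$ has a neighborhood in $A$ contained in an $m$-dimensional $C^\gamma$ submanifold. Then $A$ obeys the volume law.
\end{cor}

\begin{proof}
We may assume that $\gamma$ is not an integer and that $n\ge m+2$. Near such a point, let the submanifold have $C^\gamma$ defining functions $f_1,\dots,f_{n-m}$. Replace each by the Whitney extension of its jet from a compact neighborhood $\Sigma_0$ of the point in the submanifold. By the construction of that extension \cite[Chapter VI, \S2]{Stein}, the new $f_i$ are smooth off $\Sigma_0$. With $\rho=\dist(\cdot,\Sigma_0)$, they satisfy $\abs{f_i}\le C\rho$ and $\norm{\nabla^jf_i}\le C_j(1+\rho^{\gamma-j})$.

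The derivatives of $f_if_l$ of order at most $\sigma$ are then $O(1+\rho^{\gamma+1-\sigma})$. This bound is locally square integrable, since
\[
2(\gamma+1-\sigma)+(n-m)=2\gamma+1-m>0.
\]
Almost every line parallel to a coordinate axis misses $\Sigma_0$, so $f_if_l\in H^\sigma_\loc$. After multiplication by a cutoff these functions lie in $I(A)$. At nearby points of $A$, their initial forms span the quadratic forms on $Y_x$. Hence $\norm{y}^2\in J_x$ almost everywhere, and Theorem \ref{T:rectifiable} and Proposition \ref{T:theta} apply.
\end{proof}

\begin{prop}\label{T:Weierstrass}
Let $m\ge4$, and let $\gamma\in(1,(m-1)/2)$ be nonintegral. Let $A\subseteq\R^{m+1}$ be the graph over $[0,1]^m$ of the $C^\gamma$ function $f(z)=\sum_{j\ge1}2^{-j\gamma}\cos(2^jz_1)$. Then $A$ does not obey the volume law. If $m$ is even and $\gamma<3/2$, then
\[
\lim_{t\to\infty}\frac{\abs{tA}}{t^m}=\frac{(m+2)\,\omega_m}{(m+1)\,\omega_{m+1}}\cdot\frac{\Hm^m(A)}{v_m}.
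\]
The first factor is $9/8$ when $m=4$, and tends to infinity with $m$.
\end{prop}

\begin{proof}
We claim that for $\gamma'>\gamma$, the set $A$ meets every $m$-dimensional $C^{\gamma'}$ submanifold in a null set. Otherwise $f$ agrees with a $C^{\gamma'}$ function $\tilde f$ on a compact set $Z$ of positive measure. After shrinking $Z$, the derivatives of $f-\tilde f$ of order less than $\gamma$ also vanish on $Z$. So $f-\tilde f=O(\dist(\cdot,Z)^\gamma)$. At a density point $a$ of $Z$, it follows that $f$ differs from a polynomial by $o(\norm{z-a}^\gamma)$.

Restrict $f$ to the line through $a$ in the first coordinate direction. Integrate it against $2^j\psi(2^j(z_1-a_1))$, where $\psi$ is a Schwartz function with $\widehat\psi$ supported in $(1/2,2)$ and nonzero at $1$. The expansion at $a$ makes the result $o(2^{-j\gamma})$. The series for $f$ makes its modulus a fixed positive multiple of $2^{-j\gamma}$. This contradiction proves the claim, and the first assertion follows from Theorem \ref{T:gap}.

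Now let $m$ be even and $\gamma<3/2$. Take $n=m+1$, so that $k=\sigma-1=m/2$, and choose $\beta\in(k-1+\gamma,k+1/2)$. By Lemma \ref{T:Taylor}(2), any $u\in I(A)$ may be treated as a $C^\beta$ function. Its derivatives of order less than $k$ are then of class $C^{\gamma'}$ for some $\gamma'>\gamma$. If one of them vanishes on a subset of $A$, then by the claim and the implicit function theorem its gradient vanishes almost everywhere on that subset. By induction, $j_xu=0$ almost everywhere. So $J_x=0$.

The minimizer in Definition \ref{D:theta} solves $(1-d^2/dy^2)^\sigma g=0$ on each half line, and so is $g(y)=e^{-\abs{y}}\sum_{j<\sigma}\abs{y}^j/j!$. Integration by parts shows that $g$ is orthogonal to $1-g$ for the form $\mathcal E$. Therefore $n!\,\omega_n\mathcal E(g)=\int g=2\sigma=m+2$, and Theorem \ref{T:rectifiable} gives the formula.
\end{proof}

Finally, Corollary \ref{T:rigidity} fails in every dimension below four.

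\begin{prop}\label{T:unrectifiable}
For $m\in\{1,2,3\}$ there is a compact, purely unrectifiable set $A\subseteq\R^{m+1}$ with $\Hm^m(A)=1$ that obeys the volume law.
\end{prop}

\begin{proof}
List the dyadic subintervals of $[0,1]$ as $I_1,I_2,\dots$ in order of nonincreasing length, and put $\ell_j=4^{-j^2}$. Let $f_j$ equal $\ell_j$ on alternate dyadic intervals of length $\ell_j$ inside $I_j$, and $0$ elsewhere. Let $A$ be the product of $[0,1]^{m-1}$ with the closure of the graph of $f=\sum f_j$. It projects onto $[0,1]^m$, so $\Hm^m(A)\ge1$.

Since $k\le1$, the Taylor polynomial of $G/v_m$ is $1$. Given $\eta>0$, Lemma \ref{T:flatten} thus provides a test function $g$ equal to $1$ on $\{\norm{y}\le\delta\}$ with $\mathcal E(g)\le(1+\eta)/v_m$. For large $t$, choose $j$ with $\ell_{j+1}\le\delta/2t<\ell_j$. Divide $[0,1]^m$ into $1/\ell_{j-1}=o(t)$ dyadic slabs $Q$ of width $\ell_{j-1}$, on each of which $f_1+\dots+f_{j-1}$ is a constant $y_Q$. Let $\varphi_Q$ be a cutoff at scale $1/t$, supported in $Q$ and equal to $1$ except within $1/t$ of $\partial Q$. Then
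\[
h(z,y)=\sum_Q\varphi_Q(z)g(t(y-y_Q))
\]
satisfies $\norm{h}_t^2\le t^m\mathcal E(g)+o(t^m)$.

We have $h=1$ on $A$, except on the part $B$ that lies over $I_j$ or within $1/t$ of some $\partial Q$. Now $f$ is within $\delta/t$ of a step function whose steps have length $\ell_j>\delta/2t$. So the part of $A$ over any cube of side $1/t$ is covered by $C_\delta$ balls of radius $1/t$, and $N(B,1/t)=o(t^m)$. Corollary \ref{T:cut}(2) gives $\limsup t^{-m}\abs{tA}\le1/v_m$. By Theorem \ref{T:lower}, $\Hm^m(A)=1$ and the volume law holds.

In particular, the projection onto $[0,1]^m$ preserves $\Hm^m$ on $A$. By the area formula, a rectifiable subset of positive measure would give points at which $A$ has a horizontal approximate tangent plane. But almost every point of $A$ lies over infinitely many $I_j$. For each such $j$, the sibling of its dyadic interval of length $\ell_j$ carries measure at least $\ell_j^m$ within distance $C\ell_j$ of the point, at a height differing by at least $\ell_j/2$. So no such tangent plane exists.
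\end{proof}

We have not determined the best constant $\tau_s$ in Theorem \ref{T:gap}, nor what happens at the critical exponent $\gamma=(m-1)/2$.

\section{Self-similar sets}\label{S:self-similar}

Leinster and Willerton \cite{LW} found that the magnitude function of the ternary Cantor set is asymptotically a power of $t$ times a periodic function of $\log t$. Their proof rests on an exact formula for subsets of the line. Corollary \ref{T:cut} is an adequate substitute in any dimension, even when the pieces of the fractal touch. The use of the renewal theorem below follows Lalley's treatment of covering numbers \cite{Lalley}.

Let $A=\bigcup_iS_i(A)$ be the attractor of finitely many, and at least two, contracting similarities $S_i$ of a Euclidean space, with ratios $r_i$. Assume the \dfn{open set condition}: there is a nonempty bounded open set $O$ whose images $S_i(O)$ are disjoint subsets of $O$. If $\sum r_i^s=1$, then $0<\Hm^s(A)<\infty$ and $N(A,\rho)\le C\rho^{-s}$ for $\rho\le1$ \cite{Hutchinson}.

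\begin{thm}\label{T:self-similar}
For such a set there is a continuous function $\Theta\ge\Hm^s(A)/v_s$ with
\[
\abs{tA}=\bigl(\Theta(\log t)+o(1)\bigr)t^s\qquad(t\to\infty).
\]
If the numbers $\log r_i$ generate a dense subgroup of $\R$, then $\Theta$ is constant. If they generate $\lambda\mathbb Z$, then $\Theta$ has period $\lambda$.
\end{thm}

\begin{proof}
Let $\Gamma_\rho$ be the set of points of some $S_i(A)$ that lie within $\rho$ of another $S_j(A)$. We first show that for some $\zeta\in(0,s)$,
\begin{equation}\label{E:overlap}
N(\Gamma_\rho,\rho)\le C\rho^{\zeta-s}.
\end{equation}
For a word $w$, write $S_w$ for the corresponding composition and $r_w$ for its ratio. By a theorem of Schief \cite{Schief}, $O$ can be chosen to meet $A$. There is then a word $u$ such that $S_u(A)$ lies at a distance $c>0$ from the complement of $O$. If a point has an address beginning with $vu$, where $v$ begins with $i$, then it is at distance at least $cr_v$ from each $S_j(A)\subseteq S_j(\overline O)$ with $j\ne i$.

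So each point of $\Gamma_\rho$ has an address in which, after the first letter, the word $u$ does not occur among the first $c'\log(1/\rho)$ letters, for a suitably small $c'>0$. In the product measure with weights $r_i^s$, such addresses have measure $O(\rho^\zeta)$ for some $\zeta>0$. The minimal words $w$ with $r_w\le\rho$ have length at least $c'\log(1/\rho)$, and define disjoint cylinders of measure comparable to $\rho^s$. This proves \eqref{E:overlap}.

Put $a=\zeta/(n+2)$, $R=t^a$ and $\rho=R/t$. The sets $S_i(A)\setminus\Gamma_\rho$ are at mutual distances at least $\rho$, and
\[
t^n\vol U_\rho(\Gamma_\rho)\le CR^nt^{s-\zeta}=Ct^{s-2a}.
\]
All the magnitudes involved are $O(t^s)$, by Corollary \ref{T:cut}(1). By part (2) of that corollary, removing $\Gamma_\rho$ from $A$ or from $S_i(A)$ changes the magnitude at scale $t$ by $O(t^{s-a})$. Part (3) then yields
\[
\abs{tA}=\sum_i\abs{r_itA}+O(t^{s-a}).
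\]

Let $Z(x)=e^{-sx}\abs{e^xA}$ for $x\ge0$ and $Z(x)=0$ for $x<0$. Then
\[
Z(x)=\sum_ir_i^sZ(x+\log r_i)+z(x),
\]
where $z$ is $O(e^{-ax})$ and, by Proposition \ref{T:Meckes}, piecewise continuous. Thus $z$ is directly Riemann integrable, and the renewal theorem \cite[\S XI.1]{Feller} applies. In the dense case, $Z$ has a limit. In the other case, $Z(x+j\lambda)=\sum_{i\ge0}b_{j-i}z(x+i\lambda)$ for $0\le x<\lambda$, where the renewal sequence $b_j$ converges and vanishes for $j<0$. So $Z(x+j\lambda)$ converges uniformly, and the limit is periodic and continuous. The lower bound on $\Theta$ is Theorem \ref{T:lower}.
\end{proof}

For the Sierpinski gasket this gives $\abs{tA}\sim\Theta(\log t)\,t^{\log_23}$, with $\Theta$ of period $\log2$. We do not know whether $\Theta$ is nonconstant.

\section{Afterword: maximum diversity and the uniform measure}

The \dfn{maximum diversity} $\abs{tA}_+$ is the largest value of $\norm{\nu}_{t,*}^{-2}$ over probability measures $\nu$ on $A$. For $A\subseteq\R^n$ it is attained by a unique measure $\nu_t$. Meckes's proof of the dimension theorem rests on the fact that $\abs{tA}/\abs{tA}_+$ is bounded in terms of $n$ \cite[Corollary 6.2]{Meckes}. Leinster and Roff \cite{LR} call the weak limit of $\nu_t$ as $t\to\infty$, if it exists, the \dfn{uniform measure} on $A$. They identified it for sets of positive volume, and asked how it is related to Hausdorff measure in general. Positive measures cannot imitate derivatives, and so the answer for rectifiable sets is the same in all dimensions.

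\begin{thm}\label{T:uniform}
Let $A\subseteq\R^n$ be compact and $m$-rectifiable, with Minkowski content $\Hm^m(A)\in(0,\infty)$. Then $t^{-m}\abs{tA}_+\to\Hm^m(A)/v_m$, and the uniform measure on $A$ exists and is normalized Hausdorff measure.
\end{thm}

\begin{proof}
It suffices to work along a sequence $t\to\infty$. Let $K$ be a core with $\Hm^m(A\setminus K)<\eps$, and put
\[
h_0(x)=\frac{t^m}{v_m}\int e^{-t\norm{x-y}}\,d\mu_K(y),\qquad\nu=\frac{\mu_K}{\Hm^m(K)}.
\]
Then $h_0\to1$ boundedly and almost everywhere on $K$. Hence $t^m\norm{\nu}_{t,*}^2\to v_m/\Hm^m(K)$, which gives the lower bound for $\abs{tA}_+$, and $t^{-m}\norm{h_0}_t^2\to\Hm^m(K)/v_m$.

Given $\eta\in(0,1)$, Egorov's theorem gives a core $K'\subseteq K$ with $\Hm^m(A\setminus K')<\eps$ on which eventually $h_0\ge e^{-\eta}$. By the triangle inequality, $h_0\ge e^{-2\eta}$ on $U_{\eta/t}(K')$. By Lemma \ref{T:remainder}, there is a cutoff $\chi\ge0$ equal to $1$ on the rest of $A$ with $\norm{\chi}_t^2\le C_\eta\eps t^m$ for large $t$. So $h=e^{2\eta}h_0+\chi$ is at least $1$ on $A$, and the Cauchy--Schwarz inequality gives $\abs{tA}_+\le\norm{h}_t^2$. Let $\eps\to0$ and then $\eta\to0$ to obtain the limit.

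Since $\nu_t$ has least norm in a convex set containing $\nu$,
\[
\norm{\nu-\nu_t}_{t,*}^2\le\norm{\nu}_{t,*}^2-\norm{\nu_t}_{t,*}^2\le(C\eps+o(1))\,t^{-m}.
\]
Let $\varphi$ be a test function, and let $h_t$ be the potential function of $A$ at scale $t\ge1$. Then $\varphi h_t=\varphi$ on $A$, and $\norm{\varphi h_t}_t\le C_\varphi\norm{h_t}_t=O(t^{m/2})$. It follows that
\[
\limsup_{t\to\infty}\abs{\int\varphi\,d(\nu-\nu_t)}\le C_\varphi'\,\eps^{1/2}.
\]
As $\eps\to0$, the measure $\nu$ tends to normalized Hausdorff measure on $A$.
\end{proof}

For these sets, then, $\abs{tA}/\abs{tA}_+$ converges to the mean value of $\theta$. Magnitude and maximum diversity always have the same exponent of growth. They have the same leading coefficient in dimensions up to three, and in higher dimensions the ratio of their coefficients measures the roughness of $A$.

\end{document}
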